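\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\R{\mathbb R}\def\C{\mathbb C}
\def\cB{\mathcal B}\def\cC{\mathcal C}\def\cY{\mathcal Y}
\def\cZ{\mathcal Z}\def\cU{\mathcal U}\def\cJ{\mathcal J}
\def\fd{\mathfrak d}\def\eps{\varepsilon}
\def\balp{{\boldsymbol\alpha}}
\def\le{\leqslant}\def\ge{\geqslant}
\def\d{\,{\rm d}}

\begin{document}

\title[Lower-order terms for general Weyl sums]{Lower-order terms and square-root errors for general Weyl sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an asymptotic formula for
$$\sum_{x=1}^P e(\alpha_kx^k+\ldots+\alpha_2x^2+\alpha_1x)$$
near a rational point of denominator $q$, with $O(q^\eps)$ explicit main terms and an error of square-root size. Brandes, Parsell, Poulias, Shakan and Vaughan obtained such a formula for the phases $\alpha_kx^k+\alpha_1x$. We deduce a sharp, $\eps$-free bound for the error in the classical one-term approximation. We also find the exact exponent of the $n$-th largest secondary term when $n\le5$ or $n\le1+\sqrt{k/2}$, and show that the resulting formula fails for large $n$.
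\end{abstract}
\maketitle

\section{Introduction}

\noindent In the circle method, a Weyl sum near a rational point is replaced by the product of a complete sum and an integral. Our subject is the accuracy of this replacement. Let $k\ge2$, let $P$ be a positive integer, and put
$$f(\balp)=\sum_{x=1}^Pe(\alpha_1x+\ldots+\alpha_kx^k).$$
Suppose that $q\ge 1$ and $a_1,\ldots,a_k$ are integers with
\begin{equation}\label{approx}
\alpha_j=a_j/q+\beta_j\quad(1\le j\le k),\qquad (q,a_2,\ldots,a_k)=1,\qquad|\beta_1|\le(2q)^{-1}.
\end{equation}
Write $A(x)=\sum_{j\ge2}a_jx^j$ and $B(x)=\sum_{j\ge2}\beta_jx^j$. For $b\in\Z$ let
$$S(b)=\sum_{x=1}^qe\Big(\frac{A(x)+bx}q\Big),\qquad I(b)=\int_0^Pe\big(B(x)+(\alpha_1-b/q)x\big)\d x,$$
and $T(b)=q^{-1}S(b)I(b)$. The classical main term is $T(a_1)$, and we put $\Delta=f(\balp)-T(a_1)$. The quality of \eqref{approx} is measured by
$$H=q\Big(1+\sum_{j=2}^k|\beta_j|P^j\Big)\qquad\text{and}\qquad N=q\sum_{j=2}^kj|\beta_j|P^{j-1}\le kH/P.$$

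For monomials one has $\Delta\ll q^\eps H^{1/2}$ by \cite[Theorem 4.1]{V}, and the exponent $1/2$ cannot be reduced \cite{BD,Dae}. For binomials $\alpha_kx^k+\alpha_1x$, Br\"udern and Robert \cite[Theorem 3]{BR} proved that
\begin{equation}\label{BR}
\Delta\ll q^{1-1/k+\eps}(H/q)^{1/2}.
\end{equation}
Brandes, Parsell, Poulias, Shakan and Vaughan \cite[Theorem 1.1]{BPPSV} then showed that, for binomials, adding $O(q^\eps)$ further terms $T(b)$ reduces the error to $O(q^\eps H^{1/2}\log P)$. For general polynomials the standard estimates are much weaker. They are the bound $\Delta\ll H+qP|\beta_1|$ of \cite[Theorem 7.2]{V}, and Baker's bound $\Delta\ll q^{1-1/k+\eps}$ \cite[Lemma 4.4]{Bak}, which requires every $q|\beta_j|P^{j-1}$ to be small.

We obtain a square-root error for all polynomials, with no restriction on $q$ or $\beta_2,\ldots,\beta_k$. The main terms are located by the critical values of $B'$ over $\C$ and of $A'$ over the $p$-adic fields, as follows.

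Let $\cY$ consist of $a_1$ and, for each complex zero $z$ of $B''$, one integer nearest to $q\alpha_1+q\operatorname{Re}B'(z)$. If $B=0$ we take $\cY=\{a_1\}$. For a prime $p\mid q$, let $\cC_p$ consist of $0$ and, for each zero $z\in\overline\Q_p$ of $A''$, one element of $\Z_p$ nearest to $-A'(z)$. Let $\cC$ be the set of residues modulo $q$ that are congruent modulo $p^t$ to an element of $\cC_p$ whenever $p^t\|q$. Finally, put
$$\cB=\big\{b\in\Z:\ |b-y|\le\tfrac12(q,b-c)\text{ for some }y\in\cY,\ c\in\cC\big\}.$$
This set contains $a_1$ and does not depend on $P$. At most two $b$ correspond to given values of $y$, $c$ and $(q,b-c)$, so
$$|\cB|\le2(k-1)^{\omega(q)+1}\tau(q)\ll q^\eps.$$

\begin{theorem}\label{T1}
Let $k\ge2$. There is a constant $C=C(k)$ such that, whenever \eqref{approx} holds,
$$f(\balp)=\sum_{b\in\cB}T(b)+O\Big(C^{\omega(q)}\big(H^{1/2}+q^{1/2}\log2q\big)\Big).$$
If $N\le1/4$, the term $H^{1/2}$ may be omitted.
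\end{theorem}

For binomials we may take $\cY=\{a_1\}$ and $\cC=\{0\}$. The main terms are then exactly those of \cite[Theorem 1.1]{BPPSV}, and we recover both parts of that theorem without the factor $\log P$. Since at most one of the terms can be close to its largest possible size, we obtain bounds with no $\eps$ in the leading term.

\begin{corollary}\label{C2}
Let $k\ge3$.
\begin{enumerate}[(a)]
\item Under \eqref{approx} we have $\Delta\ll H^{1-1/k}$. If $N\le1/4$, then $\Delta\ll q^{1-1/k}$.
\item Under \eqref{approx} we have $f(\balp)\ll P(H+qP|\beta_1|)^{-1/k}+q^\eps H^{1/2}$.
\item Let $k=3$, $r\ge1$, $(a,r)=1$ and $R=r+P^3|r\alpha_3-a|$. Then, uniformly in $\alpha_1$ and $\alpha_2$,
$$f(\balp)\ll PR^{-1/3}+P^{1/2+\eps}R^{1/4}.$$
\end{enumerate}
\end{corollary}

Part (a) is sharp when $H=q$, by \cite[Theorem 1.3]{BPPSV}. It is also sharp when $q=1$, as we show in \S\ref{S7}, so \eqref{BR} does not extend to general polynomials. Part (c) gives $f(\balp)\ll PR^{-1/3}$ for $R\le P^{6/7-\eps}$. By comparison, the theory of large values of Weyl sums (see \cite{Bak}, and \cite{Hu} for a recent form) treats cubic sums of size above $P^{3/4+\eps}$, which corresponds to $R<P^{3/4}$.

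No other choice of $P^\eps$ terms can lower the exponent in Theorem \ref{T1}.

\begin{theorem}\label{T3}
There is an absolute constant $c_0>0$ with the following property. Let $q$ and $r$ be coprime positive integers with $qr\le P^2$. Then there is an instance of \eqref{approx} with denominator $q$ and $H=q+P^2/r$ such that
$$\Big|f(\balp)-\sum_{b\in\mathcal A}T(b)\Big|\ge\tfrac12H^{1/2}$$
for every set $\mathcal A$ of at most $c_0H/P$ integers.
\end{theorem}

We next ask what a fixed number of terms can achieve. Let $T_1^*\ge T_2^*\ge\ldots$ be the numbers $|T(b)|$ with $b\ne a_1$, arranged in decreasing order. Let $\vartheta_k(n)$ be the infimum of those $\vartheta$ for which $T_n^*\ll H^\vartheta$ holds uniformly over all $P$ and all instances of \eqref{approx}. The proof of Theorem \ref{T1} shows that keeping only $T(a_1)$ and the $n-1$ largest secondary terms leaves an error $O(q^\eps(T_n^*+H^{1/2}))$. Define
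$$\sigma(n,\mu)=\min\Big\{\sum_{i=1}^n\frac1{2+\mu_i}:\ \mu_i\in\Z_{\ge0},\ \sum_{i=1}^n\mu_i\le\mu\Big\},\qquad\kappa_k(n)=1-\frac{\sigma(n,k-2)}n.$$
The minimum occurs when the $\mu_i$ sum to $\mu$ and are as equal as possible. Thus $\kappa_k(n)=1-n/(k-2+2n)$ when $n\mid k-2$, and $\kappa_k(n)=\frac12+\frac{k-2}{6n}$ when $n\ge k-2$.

\begin{theorem}\label{T4}
Let $k\ge3$ and $n\ge1$.
\begin{enumerate}[(a)]
\item We have $\vartheta_k(n)\ge\kappa_k(n)$, with equality if $n\le5$ or $2(n-1)^2\le k$.
\item We have $\vartheta_k(n)\ge\frac12+\frac1{3000}n^{-2/3}$. In particular, $\vartheta_k(n)>\kappa_k(n)$ whenever $n$ is sufficiently large in terms of $k$.
\end{enumerate}
\end{theorem}

For cubic sums, the exponents of the five largest secondary terms are therefore $\frac23,\frac7{12},\frac59,\frac{13}{24},\frac8{15}$. Part (b) shows that this pattern eventually breaks down. The examples proving it are binomials $\alpha_3x^3+\alpha_1x$.

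The summation argument for Theorem \ref{T1} is that of \cite[\S3]{BPPSV}, which builds on \cite{BR,V}. The additional input is a bound for $S(b)$ and $I(b)$ in terms of the distance from $b$ to the critical values. The upper bounds in Theorem \ref{T4} rest on an inequality for several frequencies at once, which holds at every place of $\Q$.

\smallskip
\textbf{Notation.} We write $e(x)=e^{2\pi ix}$. The functions $\omega(q)$ and $\tau(q)$ count the prime divisors and the divisors of $q$. Statements containing $\eps$ hold for every $\eps>0$. Unless we say otherwise, implied constants depend only on $k$, $n$ and $\eps$. In particular, they do not depend on the prime $p$. The letter $C$ denotes a constant depending only on $k$, not necessarily the same each time.

\section{Preliminary lemmata}

\noindent We start with two standard results.

\begin{lemma}\label{Lstd}
\begin{enumerate}[(a)]
\item Under \eqref{approx}, for every $b\in\Z$ we have $S(b)\ll q^{1-1/k}$ and $T(b)\ll P(H+qP|\beta_1|)^{-1/k}$.
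\item Let $\phi$ be a real polynomial of degree at most $k$, and let $K$ be an integer with $|\phi'|\le K$ on $[0,P]$. Then
$$\sum_{x=1}^Pe(\phi(x))=\sum_{|h|\le K}\int_0^Pe(\phi(x)-hx)\d x+O(\log(2+K)).$$
\end{enumerate}
\end{lemma}
\begin{proof}
The bound for $S(b)$ is Chen's $\eps$-free form \cite{Che} of Hua's estimate. By \cite[Theorem 7.3]{V} we have $I(b)\ll P(H/q+P|\alpha_1-b/q|)^{-1/k}$. As $|\alpha_1-b/q|\ge|\beta_1|$, this proves (a). For (b), apply \cite[Lemma 4.2]{V} on each interval where $\phi'$ is monotonic.
\end{proof}

We treat all places together. At the real place, coefficients lie in $\R$, and we put $\cU=[0,1]$, $\psi=e$ and $\Omega=\C$. At a prime $p$, coefficients lie in $\Q_p$, and we put $\cU=\Z_p$, with measure $1$, and $\Omega=\overline\Q_p$, with $|p|=1/p$. In that case $\psi$ is the character of $\Q_p/\Z_p$ with $\psi(a/p^t)=e(a/p^t)$ for $a\in\Z$. For a polynomial $g$ we write $g_j=g^{(j)}/j!$.

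The real case of the next lemma is due to Arkhipov, Chubarikov and Karatsuba \cite[Chapter 1]{ACK}, and $p$-adic bounds of this type are studied by Wright \cite{Wri}. We prove the form that we need.

\begin{lemma}\label{LvdC}
Let $g$ have degree at most $k$. Then there are $x\in\Omega$ and $\rho\in(0,1]$ such that
\begin{equation}\label{adm}
|x|\le1,\qquad|g_j(x)|\le\rho^{-j}\quad(1\le j\le k),
\end{equation}
and $\int_\cU\psi(g(y))\d y\ll\rho$.
\end{lemma}
\begin{proof}
Let $R$ be the supremum of those $\rho\in(0,1]$ for which \eqref{adm} is soluble. We must show that the integral is $O(R)$, and we may assume that $R<1$.

At the real place, every $x\in[0,1]$ satisfies $|g_j(x)|\ge R^{-j}$ for some $j$. Divide $[0,1]$ into $O(1)$ intervals, on each of which $g'$ is monotonic and a single $j$ serves. By van der Corput's lemma \cite[Chapter VIII, Proposition 2]{St}, each contributes $O(R)$.

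Now consider a prime $p$. For a ball $\fd=x_0+p^\ell\Z_p\subseteq\Z_p$ of radius $r=p^{-\ell}$, put $\nu(\fd)=\max_{j\ge1}|g_j(x_0)|r^j$. This is an integral power of $p$. It does not depend on the choice of centre, and it decreases when the ball shrinks. Partition $\Z_p$ into the maximal balls with $\nu(\fd)\le p$. For each of these, \eqref{adm} holds with $x=x_0$ and $\rho=r/p$, so that $r\le pR$.

Put $L=p$ if $p>k$, and $L=kp$ otherwise. Suppose that $\fd\ne\Z_p$ belongs to the partition and that $g'$ has no zero $z\in\Omega$ with $|z-x_0|<Lr$. Factorising $g'$ gives $|jg_j(x_0)|\le|g'(x_0)|(Lr)^{1-j}$, and hence
$$|g_j(x_0)|\le|g'(x_0)|(pr)^{1-j}\qquad(1\le j\le k).$$
The ball of radius $pr$ containing $\fd$ thus has $\nu=|g'(x_0)|pr$, and this is at least $p^2$ by maximality. Therefore $|g'(x_0)|r=p$, and $|g_j(x_0)|r^j\le1$ for $j\ge2$. It follows that the integral over $\fd$ vanishes.

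Let $p\le k$. If the partition is trivial, then $R\ge1/k$. Otherwise the contributing balls lie within distance $kp^2R$ of the zeros of $g'$, and so have total measure $O(R)$.

Let $p>k$. The discs $|z-x_0|<pr$ attached to different balls are disjoint, so at most $k$ balls contribute. A ball with $\nu(\fd)\le1$ has measure $r\le R$. If $\nu(\fd)=p$, write $g(x_0+p^\ell u)=g(x_0)+G(u)/p$, where $G\in\Z_p[u]$ is non-constant modulo $p$. If $G$ is linear modulo $p$, the integral over $\fd$ vanishes. If not, it is $O(rp^{-1/2})$ by Weil's bound. In that case $G'$ is non-constant modulo $p$, so it has a zero $u\in\Omega$ with $|u|\le1$. At $x=x_0+p^\ell u$ we have $g'(x)=0$ and $|g_j(x)|\le pr^{-j}$ for $j\ge2$. Hence $rp^{-1/2}\le R$, as required.
\end{proof}

Let $F$ have degree at most $k$, with $F(0)=F'(0)=0$. Write $\|F\|$ for the largest absolute value of a coefficient, and put
$$Q=\max(1,\|F\|),\qquad J(\xi)=\int_\cU\psi(F(y)+\xi y)\d y.$$
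If $Q>1$, let $\cZ$ be the multiset of zeros of $F''$ in $\Omega$. If $Q=1$, let $\cZ$ be empty. For $|x|\le1$ and $0\le r\le1$ define
$$W(x,r)=Q\prod_{z\in\cZ}\max\big(r,\min(1,|x-z|)\big).$$
Such products are familiar from the root cluster estimates of Loxton and Vaughan \cite{LV} and of Phong and Stein \cite{PS}.

\begin{lemma}\label{Lloc}
\begin{enumerate}[(a)]
\item If $|y-x|\ll r$, then $F'(y)-F'(x)\ll rW(x,r)$.
\item For each $\xi$ there are $x\in\Omega$ with $|x|\le1$ and $\rho\in(0,1]$ such that
$$J(\xi)\ll\rho,\qquad|F'(x)+\xi|\le\rho^{-1},\qquad\rho^2W(x,\rho)\ll1.$$
\item We have $J(\xi)\ll Q^{-1/2}+\sum_{z\in\cZ}|\xi+F'(z)|^{-1/2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
On polynomials of degree at most $k$, the norm $\|\cdot\|$ is multiplicative up to bounded factors. It also changes by at most a bounded factor under translation by $x$ when $|x|\le1$. At a prime both statements are exact. Suppose that $Q>1$, and let $\lambda$ be the leading coefficient of $F''$. Then
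$$\max_{j\ge2}|F_j(x)|r^{j-2}\asymp|\lambda|\prod_{z\in\cZ}\max(r,|x-z|).$$
When $r=1$, the left side is $\asymp Q$. Dividing by this case, we find that
\begin{equation}\label{W}
\max_{j\ge2}|F_j(x)|r^{j-2}\asymp W(x,r).
\end{equation}
If $Q=1$, then $W=1$ and the upper bound in \eqref{W} still holds. Part (a) now follows from Taylor's formula, and (b) from Lemma \ref{LvdC}.

For (c), take $x$ and $\rho$ as in (b). If no $z\in\cZ$ has $|x-z|<1$, then $W(x,\rho)=Q$, and so $\rho\ll Q^{-1/2}$. Otherwise let $z$ be nearest to $x$, and put $r=|x-z|$. Then $W(x,r)=W(x,0)\le W(x,\rho)\ll\rho^{-2}$. By (a) we obtain $|\xi+F'(z)|\ll\rho^{-1}+\rho^{-2}\ll\rho^{-2}$, which proves (c).
\end{proof}

We apply these results in two settings. By the Chinese remainder theorem,
\begin{equation}\label{CRT}
q^{-1}S(b)=\prod_{p^t\|q}\int_{\Z_p}\psi\Big(\frac{A(y)+by}q\Big)\d y.
\end{equation}
The factor at $p$ is $J(b/q)$ for $F=A/q$, and here $Q=p^t$ by \eqref{approx}. At the real place,
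\begin{equation}\label{real}
I(b)=PJ\big(P(\alpha_1-b/q)\big),\qquad\text{with }F(y)=B(Py)\text{ and }Q\asymp H/q.
\end{equation}
Put $D(b)=\max_{c\in\cC}(q,b-c)$ and $\delta(b)=\min_{y\in\cY}|b-y|$. Thus $b\in\cB$ if and only if $\delta(b)\le D(b)/2$.

\begin{lemma}\label{LSI}
\begin{enumerate}[(a)]
\item For all $b$ we have $|S(b)|\le C^{\omega(q)}(qD(b))^{1/2}$.
\item If $b\ne a_1$ and $|b-a_1|\ge4N$, then $I(b)\ll q/|b-a_1|$.
\item If $b\notin\cY$ and $|b-a_1|<4N$, then $I(b)\ll(Pq/\delta(b))^{1/2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $c\in\Z_p$ is nearest to $-A'(z)$, the ultrametric inequality gives $|b-c|_p\le|b+A'(z)|_p$. By Lemma \ref{Lloc}(c) and the trivial bound, the factor at $p$ in \eqref{CRT} is therefore
$$\ll p^{-t/2}\max_{c\in\cC_p}(p^t,b-c)^{1/2}.$$
This proves (a).

On $[0,P]$ we have $|B'|\le N/q$. Also $|q\alpha_1-b|\ge|b-a_1|/2$. In (b), the derivative of the phase thus has modulus at least $|b-a_1|/(4q)$, and the first derivative test applies.

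In (c) we have $|q\alpha_1+qB'(z)-b|\ge\delta(b)/2$ for each zero $z$ of $B''$. Hence \eqref{real} and Lemma \ref{Lloc}(c) give
$$I(b)\ll P(q/H)^{1/2}+(Pq/\delta(b))^{1/2}.$$
The second term dominates, because $\delta(b)<4N\le4kH/P$.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T3}}

\noindent Finite Fourier inversion gives
$$f(\balp)=q^{-1}\sum_{-q/2<b-a_1\le q/2}S(b)\sum_{x=1}^Pe\big(B(x)+(\alpha_1-b/q)x\big).$$
The inner phase has derivative at most $N/q+1$ in modulus, so we may apply Lemma \ref{Lstd}(b) with $K=\lceil4N/q\rceil+1$. Parseval's identity and Cauchy's inequality show that $\sum_{b\bmod q}|S(b)|\le q^{3/2}$. Since $\log(2+K)\ll K^{1/2}$, we obtain
\begin{equation}\label{Poisson}
f(\balp)=\sum_{b\in\cJ}T(b)+O\big((q+N)^{1/2}\big),
\end{equation}
where $\cJ$ is the set of integers $b$ with $-q(K+\frac12)<b-a_1\le q(K+\frac12)$.

If $b\notin\cJ$, then $|b-a_1|\ge\max(q,4N)$, and Lemma \ref{LSI}(b) gives $T(b)\ll1$. The terms with $b\in\cB\setminus\cJ$ may therefore be added to \eqref{Poisson} at a cost of $O(|\cB|)=O(q^{1/2})$.

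It remains to bound the terms with $b\in\cJ\setminus\cB$. To each such $b$ attach $d=D(b)$, an element $c\in\cC$ with $(q,b-c)=d$, and an element $y\in\cY$ with $|b-y|=\delta(b)$. Then
$$b\equiv c\pmod d,\qquad|b-a_1|\ge|b-y|>d/2.$$
Fix $c$, $d$ and $y$. By Lemma \ref{LSI}(a) and (b), the terms with $|b-a_1|\ge4N$ contribute in absolute value
\begin{equation}\label{far}
\ll C^{\omega(q)}(qd)^{1/2}\sum_b\frac1{|b-a_1|}\ll C^{\omega(q)}d^{-1/2}q^{1/2}\log2q.
\end{equation}
Here we used that $4N\le|b-a_1|\le4N+3q$, so that there are $O(q)$ terms, and that these are spaced at least $d$ apart. By Lemma \ref{LSI}(a) and (c), the terms with $|b-a_1|<4N$ contribute
\begin{equation}\label{near}
\ll C^{\omega(q)}(dP)^{1/2}\sum_{\substack{b\equiv c\ (\mathrm{mod}\ d)\\ d/2<|b-y|<4N}}|b-y|^{-1/2}\ll C^{\omega(q)}d^{-1/2}(PN)^{1/2}.
\end{equation}
There are no terms of this second kind when $N\le1/4$.

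Now sum \eqref{far} and \eqref{near} over $c$, $d$ and $y$. We have
$$|\cC|\le k^{\omega(q)},\qquad|\cY|\le k,\qquad\sum_{d\mid q}d^{-1/2}\le4^{\omega(q)},\qquad PN\le kH,$$
and Theorem \ref{T1} follows. We have also shown that $T(b)\ll q^\eps H^{1/2}$ for every $b\notin\cB$. This justifies the remark on truncation made before Theorem \ref{T4}.

For Theorem \ref{T3}, choose integers $c$ and $a_2$ with $cq-a_2r=1$. Put $\alpha_2=c/r$, and put $\alpha_j=a_j=0$ for $j\ge3$. Then $\beta_2=1/(qr)$ and $H=q+P^2/r\le2P^2/r$. By orthogonality and Cauchy's inequality,
$$\frac1r\sum_{j=1}^r\Big|\sum_{x=1}^Pe\Big(\frac{cx^2+jx}r\Big)\Big|^2=\sum_{u=1}^r\Big(\sum_{\substack{1\le x\le P\\ x\equiv u\ (\mathrm{mod}\ r)}}1\Big)^2\ge\frac{P^2}r.$$
Hence $|f(\balp)|\ge(H/2)^{1/2}$ for some $\alpha_1=j/r$. Take $a_1$ nearest to $q\alpha_1$. The bound $|S(b)|\le(2q)^{1/2}$ for Gauss sums and the second derivative test give
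$$T(b)\ll(q\beta_2)^{-1/2}=r^{1/2}\ll PH^{-1/2}$$
for all $b$. The theorem follows on taking $c_0$ small enough.

\section{Additional lemmata for the proof of Theorem \ref{T4}}

\noindent Let $n\ge2$ and $0<w\le1/(n-1)$. Put
$$\gamma(m,\mu)=\frac{m+w\binom m2(1+\mu)}{2+\mu}.$$
Let $s=s(n,w)$ be the least value of $\sum_l\gamma(m_l,\mu_l)$ over all finite systems of integers $m_l\ge1$ and $\mu_l\ge0$ with $\sum m_l=n$ and $\sum\mu_l\le k-2$.

The next lemma expresses the following idea. A large value of $J(\xi)$ requires zeros of $F''$ near a stationary point, and two frequencies can share such zeros only when they are close together.

\begin{lemma}\label{Lprod}
At any place, and for any $\xi_1,\ldots,\xi_n$, we have
$$\prod_{i=1}^n|J(\xi_i)|\prod_{i<j}\Big(\frac{|\xi_i-\xi_j|}Q\Big)^w\ll Q^{-s}.$$
\end{lemma}
\begin{proof}
Attach $x_i$ and $\rho_i$ to $\xi_i$ by Lemma \ref{Lloc}(b), and let $X$ be the set consisting of the $x_i$ and the elements of $\cZ$. For $u,v\in X$, let $d(u,v)$ be the least value of $\max_l\min(1,|u_l-u_{l+1}|)$ over all chains in $X$ from $u$ to $v$. This is an ultrametric on $X$. Since $|X|\le n+k$, we have $d(u,v)\asymp\min(1,|u-v|)$. The function
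$$V_i(r)=Qr^2\prod_{z\in\cZ}\max(r,d(x_i,z))\asymp r^2W(x_i,r)$$
increases continuously and strictly from $0$ to $Q$ on $[0,1]$. Let $r_i(h)$ be its inverse.

For $1\le h\le Q$ consider the balls $\fd_i(h)=\{u\in X:d(x_i,u)\le r_i(h)\}$. Suppose that $\fd_i(h)$ and $\fd_j(h)$ meet, with $r_i(h)\ge r_j(h)$. Then $d(x_i,x_j)\le r_i(h)$, so the ultrametric inequality gives $V_j(r_i(h))=V_i(r_i(h))=h$. Thus $r_i(h)=r_j(h)$, and the two balls coincide. Let $h_{ij}$ be the least $h\in[1,Q]$ for which they coincide. They then coincide for all $h\in[h_{ij},Q]$. Put $E_{ij}=h_{ij}/r_i(h_{ij})$.

Let $\mu_i(h)$ be the number of elements of $\cZ$ in $\fd_i(h)$, counted with multiplicity. For all but finitely many $h$, the derivative of $\log r_i(h)$ with respect to $\log h$ is $1/(2+\mu_i(h))$. Therefore
$$\log\frac1{r_i(1)}=\int_1^Q\frac1{2+\mu_i(h)}\frac{\d h}h,\qquad\log\frac Q{E_{ij}}=\int_{h_{ij}}^Q\frac{1+\mu_i(h)}{2+\mu_i(h)}\frac{\d h}h.$$
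Sum the first identity over $i$, and add $w$ times the sum of the second over $i<j$. For fixed $h$, a ball shared by exactly $m$ indices and containing $\mu$ zeros contributes $\gamma(m,\mu)$ to the integrand. Distinct balls are disjoint, so the integrand is at least $s$. Hence
\begin{equation}\label{tree}
\prod_ir_i(1)\prod_{i<j}(E_{ij}/Q)^w\le Q^{-s}.
\end{equation}

Put $K_i=r_i(1)/\rho_i$. We have $V_i(\rho_i)\ll1$, and $V_i(r)/r^2$ is non-decreasing, so $K_i\gg1$. Since $V_i(r)/r$ is increasing, $E_{ij}\ge1/r_i(1)$, and likewise $E_{ij}\ge1/r_j(1)$. Lemma \ref{Lloc}(a), applied with $r=r_i(h_{ij})$, now gives
$$|\xi_i-\xi_j|\le\rho_i^{-1}+\rho_j^{-1}+|F'(x_i)-F'(x_j)|\ll K_iK_jE_{ij}.$$
Moreover $J(\xi_i)\ll r_i(1)/K_i$. By \eqref{tree}, the product in the lemma is therefore
$$\ll Q^{-s}\prod_iK_i^{w(n-1)-1}\ll Q^{-s}.\qedhere$$
\end{proof}

We pass to $\Q$ by considering the product of the differences of the frequencies. A similar use of pairwise differences occurs in Lenstra's work on divisors in residue classes \cite{Len}.

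\begin{lemma}\label{Lglob}
Assume \eqref{approx}, and let $b_1,\ldots,b_n$ be distinct integers. Then
\begin{align}
\prod_i|S(b_i)|&\ll q^{n-s+\eps}\prod_{i<j}|b_i-b_j|^w,\label{prodS}\\
\prod_i|T(b_i)|&\ll q^\eps P^nH^{-s}(H/P)^{w\binom n2}.\label{prodT}
\end{align}
\end{lemma}
\begin{proof}
Apply Lemma \ref{Lprod} to each factor of \eqref{CRT}, where $|\xi_i-\xi_j|/Q=|b_i-b_j|_p$. Since $\prod_{p\mid q}|b|_p^{-1}\le|b|$ for non-zero integers $b$, we obtain \eqref{prodS}. In the setting of \eqref{real}, the same lemma gives
$$\prod_i|I(b_i)|\ll P^n(H/q)^{-s}\prod_{i<j}\big(P|b_i-b_j|/H\big)^{-w}.$$
Multiplying the two estimates yields \eqref{prodT}.
\end{proof}

\begin{lemma}\label{Lcomb}
Let $w=1/(n-1)$. If $n\le5$ or $2(n-1)^2\le k$, then $s\ge\sigma(n,k-2)$.
\end{lemma}
\begin{proof}
Suppose that $n\le5$, so that $w\ge1/4$. It suffices to show that $\gamma(m,\mu)\ge\sigma(m,\mu)$ for all $m$ and $\mu$. For $m=1$ the two sides are equal. For $m=2$, splitting $\mu$ as evenly as possible gives $\sigma(2,\mu)\le\frac2{\mu+3}+\frac2{\mu+5}$, while $\gamma(2,\mu)\ge\frac{\mu+9}{4(\mu+2)}$. Hence
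$$\gamma(2,\mu)-\sigma(2,\mu)\ge\frac{(\mu-1)(\mu^2+2\mu-7)}{4(\mu+2)(\mu+3)(\mu+5)}\ge0$$
for every integer $\mu\ge0$. For $m\ge2$ we have
$$\gamma(m+1,\mu)-\gamma(m,\mu)=\frac{1+wm(1+\mu)}{2+\mu}\ge\frac12\ge\sigma(m+1,\mu)-\sigma(m,\mu),$$
and the claim follows by induction.

Suppose next that $2(n-1)^2\le k$. Put $K=k-2+2n$, so that $K\ge2n(n-1)$ and $w\ge2n/K$. A system in which every $m_l$ is $1$ has value at least $\sigma(n,k-2)$ by definition. Consider a system with $n-j$ parts, where $j\ge1$. Since
$$\gamma(m,\mu)=w\binom m2+\frac{m-w\binom m2}{2+\mu}\ge w(m-1)+\frac1{2+\mu}\qquad(1\le m\le n),$$
Cauchy's inequality shows that its value is at least $wj+(n-j)^2/K\ge(n^2+1)/K$. On the other hand, write $K/n=a+t$ with $a\in\Z$ and $0\le t<1$, so that $a\ge n$. Taking $nt$ of the numbers $2+\mu_i$ equal to $a+1$ and the rest equal to $a$, we get
$$\sigma(n,k-2)\le\frac{n^2}K\Big(1+\frac{t(1-t)}{a(a+1)}\Big)<\frac{n^2+1}K.\qedhere$$
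\end{proof}

\section{Theorem \ref{T4}: The upper bound, and Corollary \ref{C2}}

\noindent Put $H_0=q$ if $N\le1/4$, and $H_0=H$ otherwise. We claim that
\begin{equation}\label{Tn}
T_1^*\ll H_0^{1-1/k},\qquad T_n^*\ll q^\eps H_0^{1-s(n,w)/n}\quad(n\ge2).
\end{equation}
If $N\le1/4$, then Lemma \ref{LSI}(b) gives $T(b)\ll|S(b)|/|b-a_1|$ for all $b\ne a_1$. The first bound then follows from Lemma \ref{Lstd}(a). The second follows from \eqref{prodS}, since $|b_i-b_j|\le2|b_i-a_1||b_j-a_1|$ and $w(n-1)\le1$. If $N>1/4$, then $P<4kH$. The two bounds now follow from Lemma \ref{Lstd}(a) and \eqref{prodT}, since $w\binom n2\le n$.

Together with Lemma \ref{Lcomb}, this proves that $\vartheta_k(n)\le\kappa_k(n)$ in the range stated in Theorem \ref{T4}(a).

For Corollary \ref{C2}, take $n=2$ and $w=k^{-2}$. A system with two parts has value at least $4/(k+2)$, and for $k\ge3$ this exceeds $\gamma(2,k-2)$. Hence
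$$s=\gamma(2,k-2)=2/k+w(1-1/k)>2/k.$$
Theorem \ref{T1} gives $\Delta\ll T_1^*+q^\eps(T_2^*+H_0^{1/2})$, so part (a) follows from \eqref{Tn}.

In part (b), note that $qP|\beta_1|\le P/2$. If $H\le P$, then (a) gives
$$\Delta\ll P^{1-1/k}\ll P(H+qP|\beta_1|)^{-1/k},$$
and Lemma \ref{Lstd}(a) bounds $T(a_1)$. If $H>P^2$, the claim is trivial. If $P<H\le P^2$, then by \eqref{prodT} all but at most one of the $T(b)$ are
$$\ll q^\eps PH^{-1/k}(H^{1/k}/P)^{w/2}\le q^\eps PH^{-1/k-w/12}.$$
The remaining term is $O(PH^{-1/k})$ by Lemma \ref{Lstd}(a). Since $H+qP|\beta_1|\le2H$, Theorem \ref{T1} gives (b).

In part (c) we may assume that $R\le P^2$. By Dirichlet's theorem there are integers $m$ and $c$ with $1\le m\le PR^{-1/2}$ and $|mr\alpha_2-c|\le R^{1/2}/P$. Approximate $\alpha_3$ by $a/r$ and $\alpha_2$ by $c/(mr)$. Let $q$ be the least common denominator of these fractions, and take $a_1$ nearest to $q\alpha_1$. Then \eqref{approx} holds with $r\le q\le mr$, and
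$$R\le H\le mR+P^2|mr\alpha_2-c|\le2PR^{1/2}.$$
Thus (c) follows from (b).

\section{Theorem \ref{T4}: The lower bounds}

\noindent We first show that the local factors in \eqref{CRT} can be prescribed independently.

\begin{lemma}\label{Lreal}
Let $p_1,\ldots,p_L$ be distinct primes, and let $q=\prod p_l^{t_l}$ with $t_l\ge1$. For each $l$, let $u_l\in\Z_{p_l}$ be a unit, and let $G_l\in\Z_{p_l}[x]$ have unit leading coefficient and degree between $2$ and $k$. Then there is an instance of \eqref{approx} with $P=2q$ and $H=q$ such that, for all integers $h\ne0$,
$$|T(a_1+h)|\asymp\frac q{|h|}\prod_{l=1}^L\Big|\int_{\Z_{p_l}}\psi\big(u_l(G_l(x)+hx)/p_l^{t_l}\big)\d x\Big|.$$
\end{lemma}
\begin{proof}
We may assume that $G_l(0)=0$. Put $\lambda_l=u_lq/p_l^{t_l}$, and choose integers $a_j$ so that
$$a_1x+A(x)\equiv\lambda_lG_l(x/\lambda_l)\pmod{p_l^{t_l}}\qquad(1\le l\le L)$$
coefficient by coefficient. Then $(q,a_2,\ldots,a_k)=1$, and the substitution $y=\lambda_lx$ in \eqref{CRT} produces the stated factors. Take $\beta_1=1/(4q)$ and $B=0$. Then $|I(a_1+h)|=q/(\pi|h-\frac14|)$.
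\end{proof}

We use two elementary facts.
\begin{enumerate}[(i)]
\item If $G\in\Z_p[x]$ and $t\ge2$, then $\psi(G(x)/p^t)$ has integral zero over any class modulo $p$ on which $G'$ is a unit. This is seen by averaging over the shifts $x\mapsto x+p^{t-1}v$.
\item Given $\theta_1,\ldots,\theta_m\in\Q_p$, Dirichlet's theorem provides an integer $1\le u\le6^m$ with $\operatorname{Re}\psi(u\theta_j)\ge1/2$ for all $j$. This $u$ is a unit if $p>6^m$.
\end{enumerate}

\begin{lemma}\label{Lstat}
Let $p>k$, and let $t$ be a positive multiple of $k!$. Let $G\in\Z_p[x]$ have degree $k$ and unit leading coefficient. Suppose that the distinct zeros $y$ of $G'$ lie in $\Z_p$ and are pairwise incongruent modulo $p$. Write $m(y)-1$ for their multiplicities. Then
$$\int_{\Z_p}\psi(G(x)/p^t)\d x=\sum_y\psi(G(y)/p^t)\,p^{-t/m(y)}.$$
\end{lemma}
\begin{proof}
By (i), only the classes $y+p\Z_p$ contribute. Write $m=m(y)$. For $1\le\ell<t/m$ we have $G(y+p^\ell v)=G(y)+p^{\ell m}\widetilde G(v)$, where $\widetilde G$ is congruent modulo $p$ to a unit multiple of $v^m$. As $t-\ell m\ge2$, fact (i) shows that the units $v$ contribute nothing. On the remaining ball $y+p^{t/m}\Z_p$ the integrand is constant.
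\end{proof}

The next lemma is a special case of Thom's theorem on polynomials with prescribed critical values \cite{Th}.

\begin{lemma}\label{LThom}
Let $v_1,\ldots,v_n$ be distinct integers, and let $\mu_1,\ldots,\mu_n$ be non-negative integers with sum $k-2\ge1$. There is a $\phi\in\overline\Q[x]$ of degree $k-1$ and leading coefficient $1/(k-1)$ such that, for each $i$, the polynomial $\phi+v_i$ has a zero of multiplicity $\mu_i+1$ and all its other zeros are simple.
\end{lemma}
\begin{proof}
Reorder so that $\mu_i>0$ precisely when $i\le m$. Put $z_1=0$ and
$$\phi(x)=-v_1+\int_0^x\prod_{i\le m}(y-z_i)^{\mu_i}\d y.$$
The map $(z_2,\ldots,z_m)\mapsto(\phi(z_i)+v_1)_{2\le i\le m}$ is given by forms of degree $k-1$. If these all vanish, then $\phi+v_1$ has at least $k-2+|\{z_1,\ldots,z_m\}|$ zeros, counted with multiplicity. This forces every $z_i$ to be $0$. The map is therefore finite, and so it is surjective on $\overline\Q^{\,m-1}$. Choose the $z_i$ so that $\phi(z_i)=-v_i$ for $i\le m$. They are then distinct, and they are the only zeros of $\phi'$.
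\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{T4}(a)]
Let $\mu_1,\ldots,\mu_n$ attain $\sigma(n,k-2)$, and read their indices modulo $n$. For $1\le l\le n$, apply Lemma \ref{LThom} with $v_i=i$ and with $\mu_{i+l}$ in place of $\mu_i$. Call the resulting polynomial $\phi_l$, and let $G_l$ be its primitive vanishing at $0$.

Take a number field containing the zeros of all the polynomials $\phi_l+i$. Infinitely many primes split completely in it. Fix $n$ such primes $p_1,\ldots,p_n$, together with embeddings into the fields $\Q_{p_l}$. We take them so large that $p_l>6^{nk}$ and that Lemma \ref{Lstat} applies at $p_l$ to every $G_l(x)+ix$ with $1\le i\le n$.

For large $X$, choose multiples $t_l$ of $k!$ with $p_l^{t_l}\asymp X$. By (ii), choose a unit $u_l$ such that all the character values occurring in Lemma \ref{Lstat} for the $n$ polynomials $u_l(G_l(x)+ix)$ have real part at least $1/2$. Lemma \ref{Lreal} then gives $H=q\asymp X^n$ and
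$$|T(a_1+i)|\gg q\prod_{l=1}^nX^{-1/(2+\mu_{i+l})}\asymp q^{\kappa_k(n)}\qquad(1\le i\le n).$$
Letting $X\to\infty$, we conclude that $\vartheta_k(n)\ge\kappa_k(n)$.
\end{proof}

For part (b), we arrange that each prime serves many frequencies at once. We start from the familiar grid of parabolas with many tangencies, and separate the points of tangency by a transformation of the kind used in Lie's circle geometry.

\begin{lemma}\label{Ltang}
Let $R$ be a positive integer. There are a set $\mathcal F$ of $R^3$ non-zero quadratic forms in $\Z[U,V]$, an integer $L\le125R^2$, forms $\Phi_1,\ldots,\Phi_L\in\mathcal F$ and distinct positive integers $\lambda_1,\ldots,\lambda_L$ with the following properties. For each $\Phi\in\mathcal F$ and each $l$, the form $\Phi-\Phi_l$ is either divisible by $(U+\lambda_lV)^2$ or not divisible by $U+\lambda_lV$. For each $\Phi$, the first alternative holds for at least five values of $l$.
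\end{lemma}
\begin{proof}
Let $M$ run over the $R^3$ symmetric $2\times2$ matrices with entries in $\{1,\ldots,R\}$, and let $v$ run over the five vectors $(j,1)^T$ with $0\le j\le4$. List the distinct pairs $(v,Mv)$ as $(v_l,w_l)$ for $1\le l\le L$. The entries of $Mv$ lie in $[1,5R]$, so $L\le125R^2$. For each $l$, fix one of the matrices $M_l$ with $M_lv_l=w_l$.

For a rational symmetric matrix $E$, put $z_l=w_l+Ev_l$ and $\Phi_M(x)=x^T(M+E)^{-1}x$. We choose $E$ so that every $M+E$ is invertible and so that
$$\det(z_l,z_{l'})\ne0\quad(l\ne l'),\qquad\Phi_M(z_l)\ne\Phi_{M_l}(z_l)\quad(Mv_l\ne w_l).$$
This is possible provided that none of these finitely many conditions fails identically in $E$. If $v_l\ne v_{l'}$, the determinant has quadratic part $\det E\cdot\det(v_l,v_{l'})$, which is non-zero. If $v_l=v_{l'}$, it equals $\det(w_l+Ev_l,w_{l'}-w_l)$, and $Ev_l$ can be any vector. Finally, with $y=w_l-Mv_l\ne0$ we have
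$$\Phi_M(z_l)-\Phi_{M_l}(z_l)=v_l^Ty+y^T(M+E)^{-1}y,$$
which is not constant in $E$.

Each $M$ satisfies $Mv_l=w_l$ for five values of $l$. For these we have $(M+E)^{-1}z_l=v_l=(M_l+E)^{-1}z_l$, so $\Phi_M-\Phi_{M_l}$ is a multiple of $\det(x,z_l)^2$. For the other values of $l$, it is not divisible by $\det(x,z_l)$. The linear forms $\det(x,z_l)$ are pairwise non-proportional. After a rational linear change of variables, they are therefore proportional to forms $U+\lambda_lV$ with distinct positive integers $\lambda_l$. It remains to multiply all the $\Phi_M$ by a common denominator and to put $\Phi_l=\Phi_{M_l}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}(b)]
Let $p\equiv1\pmod{12}$, and let $u$ be a $p$-adic unit. We have
\begin{equation}\label{Airy}
\Big|\int_{\Z_p}\psi\Big(\frac{u(x^3+hx)}{p^3}\Big)\d x\Big|=
\begin{cases}
p^{-1}&\text{if }p^2\mid h,\\
2p^{-3/2}|\operatorname{Re}\psi(2uy^3/p^3)|&\text{if }h=-3y^2,\ y\in\Z_p^\times.
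\end{cases}
\end{equation}
Indeed, in the first case (i) leaves only $p\Z_p$, where the integrand is $1$. In the second it leaves $x=\pm y+pv$, where $x^3+hx\equiv\mp2y^3\pm3yp^2v^2\pmod{p^3}$. The two resulting Gauss sums are equal, since $-1$ is a square modulo $p$.

Apply Lemma \ref{Ltang} with $R=\lceil n^{1/3}\rceil\le2n^{1/3}$. Let $m_0$ be $24$ times the product of the non-zero integers $|(\Phi-\Phi_l)(-\lambda_l,1)|$. By the theorem of Green and Tao \cite[Theorem 1.2]{GT}, every subset of the primes of positive relative upper density contains arbitrarily long arithmetic progressions. Hence there are positive integers $U$ and $V$, with $U$ arbitrarily large, such that $U+jV$ is a prime congruent to $1$ modulo $m_0$ for $0\le j\le\max\lambda_l$.

Put $X=U+V$ and $p_l=U+\lambda_lV\asymp X$. Since $(U,V)=1$ and $U$ is large, $U/V$ avoids any fixed finite set. The $R^3$ integers $\Phi(U,V)$ are thus distinct and non-zero, and they are $O(X^2)$.

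For $\Phi\in\mathcal F$, the integer $(\Phi-\Phi_l)(U,V)$ is divisible by $p_l^2$ in the first alternative of Lemma \ref{Ltang}. In the second, it is congruent to $V^2(\Phi-\Phi_l)(-\lambda_l,1)$ modulo $p_l$. By quadratic reciprocity, $-1$ and all prime factors of $m_0$ are non-zero squares modulo $p_l$. By Hensel's lemma the integer then has the form $-3y^2$ with $y\in\Z_{p_l}^\times$. Thus \eqref{Airy} applies in both alternatives.

Use Lemma \ref{Lreal} with $t_l=3$ and $G_l(x)=x^3-\Phi_l(U,V)x$. By (ii), choose each $u_l$ so that the at most $R^3$ real parts arising in \eqref{Airy} are at least $1/2$. Then $H=q\asymp X^{3L}$, and for every $\Phi\in\mathcal F$ we have
$$|T(a_1+\Phi(U,V))|\gg\frac q{X^2}\cdot q^{-1/2}X^{5/2}\asymp q^{1/2+1/(6L)}.$$
As $R^3\ge n$ and $6L\le750R^2\le3000n^{2/3}$, the result follows on letting $U\to\infty$.
\end{proof}

\section{Concluding remarks}\label{S7}

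\noindent The real critical values in the definition of $\cB$ cannot be dispensed with. Let $k\ge3$ and $g(x)=(x-P)^k/(kP^{k-1})$, and consider the phase $g(x)-g(0)$. Take $q=1$, $A=0$ and $a_1=\alpha_1=(-1)^{k-1}$. Then $H\asymp P$, $0\in\cY$ and $|T(0)|\asymp P^{1-1/k}$. For $b\ne0$, the second derivative test on $[0,P/2]$ and the first derivative test on $[P/2,P]$ give $T(b)\ll P^{1/2}$. By Theorem \ref{T1} we have $|\Delta|\asymp H^{1-1/k}$, as claimed after Corollary \ref{C2}.

Theorem \ref{T3} concerns arbitrary approximations \eqref{approx}, and its examples have quadratic phases. It does not exclude a smaller error when $H$ is much larger than $P$ and the approximation is chosen to minimise $H$. For $k=3$ and $H\asymp P^{3/2}$, a power saving of this kind would improve the exponent in Weyl's inequality. We obtain no such improvement.

Finally, we have not determined $\vartheta_k(n)$ for all $n$, and we do not know whether $\vartheta_k(n)\to1/2$ as $n\to\infty$. If it does, then for each $\eps>0$ a bounded number of terms gives an error $O(H^{1/2+\eps})$. Theorem \ref{T4}(b) shows that the number of terms exceeding $H^{1/2+\eps}$ can be as large as a constant multiple of $\eps^{-3/2}$.

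\end{document}
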